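\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exmp}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\newtheorem{remks}[theo]{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\roman*)}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathfrak C}
\newcommand{\M}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Bad}{\mathcal B}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\egr}{\mathsf{egr}}
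\newcommand{\eps}{\varepsilon}

\title{Borel Local Lemma: the optimal exponent under exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn and Yu proved a Borel version of the Lov\'asz Local Lemma under the condition $p\,(e(d+1))^s<1$. Here $p$ bounds the probabilities of the bad events, $d$ bounds the degrees in the dependency graph, and $s$ exceeds the exponential growth rate of that graph. We show that the exponent of $d$ need not depend on the growth rate. For every $\eps\in(0,1]$ and all large $d$, the condition $p\le d^{-1-\eps}$ suffices, even if the growth rate is as large as $(\ln d)^{\eps/400}$. The exponent $1$ is best possible, and the statement fails for growth rates of order $\ln d$. The random variables may be arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Borel combinatorics asks which existence theorems remain true when the object sought has to be a Borel set or function; see \cite{Pik} for an introduction. The Lov\'asz Local Lemma (LLL) \cite{EL} is a natural target, because a Borel version of it transfers many probabilistic arguments at once. Such a version is false in general, but it holds when the underlying graph grows slowly enough. This paper determines, up to a factor $d^{o(1)}$, how much a given rate of exponential growth costs. We use the formalism of \cite{BY}.

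\begin{defn}[Constraint satisfaction problems]
A \emph{CSP} $\Pi=(V,\Lambda,\C,\dom,\Bad)$ consists of sets $V$, $\Lambda$, $\C$ of \emph{variables}, \emph{labels}, and \emph{constraints}, together with a finite set $\dom(\fc)\subseteq V$ and a set $\Bad(\fc)\subseteq\Lambda^{\dom(\fc)}$ for each $\fc\in\C$. A map $f\colon V\to\Lambda$ \emph{violates} $\fc$ if $f|_{\dom(\fc)}\in\Bad(\fc)$, and it is a \emph{solution} if it violates no constraint. The CSP is \emph{Borel} if $V$, $\Lambda$, $\C$ are standard Borel spaces and both the map $\dom$ and the set $\{(\fc,\phi):\phi\in\Bad(\fc)\}$ are Borel. Every Borel CSP below comes with a Borel probability measure on $\Lambda$, and $p(\fc)$ denotes the product measure of $\Bad(\fc)$.
\end{defn}

\begin{defn}[Dependency graph and growth]
In the \emph{dependency graph} $D_\Pi$, distinct constraints are adjacent when their domains meet. For a graph $G$ of finite maximum degree, let $\gamma_G(R)$ be the largest size of a ball of radius $R$. The \emph{exponential growth rate} of $G$ is $\egr(G)=\lim_{R\to\infty}\gamma_G(R)^{1/R}$.
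\end{defn}

The LLL gives a solution when $p(\fc)\le p$ for all $\fc$, the maximum degree of $D_\Pi$ is at most $d$, and $ep(d+1)<1$. Thornton \cite[Thm.~3.5]{Tho}, building on work of Marks \cite{Marks}, found for every $k$ a $k$-regular Borel graph in which every Borel orientation has a sink. Consequently, even $p=2^{-d}$ does not guarantee a \emph{Borel} solution. On the positive side, Cs\'oka, Grabowski, M\'ath\'e, Pikhurko, and Tyros \cite{CGMPT} obtained Borel solutions under the usual LLL condition when $\egr(D_\Pi)=1$, subject to finiteness assumptions on the labels and domains. Bernshteyn and Yu removed these assumptions and allowed faster growth:

\begin{theo}[Bernshteyn--Yu \cite{BY}]\label{theo:BY}
Let $\Pi$ be a Borel CSP such that $p(\fc)\le p$ for all $\fc$, the maximum degree of $D_\Pi$ is at most $d$, and $\egr(D_\Pi)<s$, where $s>1$. If $p\,(e(d+1))^s<1$, then $\Pi$ has a Borel solution.
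\end{theo}

To our knowledge, this is the best bound known in terms of the growth rate. Other Borel versions of the LLL either need an exponential criterion (such as $p\,2^d<1$ for finite label sets, by \cite{BGR} and \cite{Ber}) or make a different kind of assumption, namely finite asymptotic separation index \cite{BW}.

Let $p^*(d,s)$ be the supremum of all $p$ for which a Borel solution exists whenever $p(\fc)\le p$ for all $\fc$, the maximum degree of $D_\Pi$ is at most $d$, and $\egr(D_\Pi)\le s$. Then
\[
(e(d+1))^{-s}\,\le\,p^*(d,s)\,\le\,(d+1)^{-1},
\]
where the upper bound comes from a single variable with $d+1$ values, each forbidden by one constraint.

\begin{ques}
For fixed $s>1$, which power of $d$ describes $p^*(d,s)$?
\end{ques}

Our main result says that the answer is $d^{-1}$, just as in the classical LLL.

\begin{theo}\label{theo:main}
For every $\eps\in(0,1]$ there is $d_0$ with the following property. Let $d\ge d_0$ be an integer and let $\Pi$ be a Borel CSP such that:
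\begin{enumerate}
\item $p(\fc)\le d^{-1-\eps}$ for all $\fc$ and the maximum degree of $D_\Pi$ is at most $d$,
\item $\egr(D_\Pi)\le(\ln d)^{\eps/400}$.
\end{enumerate}
Then $\Pi$ has a Borel solution.
\end{theo}

A blow-up of Thornton's example shows that the bound on the growth rate cannot be raised to $2\eps\log_2d$:

\begin{prop}\label{prop:lower}
For all integers $2\le s<d$, there is a Borel CSP $\Pi$ without Borel solutions such that $D_\Pi$ has maximum degree at most $d$, $\egr(D_\Pi)\le s$, and $p(\fc)\le(s+2)2^{-s}/(d+1)$ for all $\fc$.
\end{prop}

\begin{corl}\label{corl:threshold}
For every $\eps\in(0,1]$ there is $C$ such that, for all integers $2\le s<d$,
\[
\frac{2^{-s^C}}{d^{1+\eps}}\,\le\,p^*(d,s)\,\le\,\frac{(s+2)\,2^{-s}}{d+1}.
\]
In particular, $p^*(d,s)=d^{-1-o(1)}$ as $d\to\infty$ with $s$ fixed.
\end{corl}

\begin{exmp}[Hypergraph coloring]
Fix $\eps\in(0,1)$, let $k$ be large, and take a $k$-uniform Borel hypergraph in which each edge meets at most $2^{(1-\eps)k}$ others. If its line graph has exponential growth rate at most $k^{\eps/500}$, then Theorem~\ref{theo:main} gives a Borel $2$-coloring with no monochromatic edge. At growth rate $s$, Theorem~\ref{theo:BY} allows an edge to meet only about $2^{k/s}$ others.
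\end{exmp}

For every fixed $s>1$, Theorem~\ref{theo:main} improves on Theorem~\ref{theo:BY} once $d$ is large. It does not do so for all pairs $(d,s)$, and our proof uses Theorem~\ref{theo:BY}. We also do not close the gap in Corollary~\ref{corl:threshold}. We expect the upper bound to be nearer the truth, but have not been able to prove the following.

\begin{conj}
There is an absolute constant $C$ such that $p^*(d,s)\ge2^{-Cs}/d$ for all $d,s\ge1$.
\end{conj}

We deduce Theorem~\ref{theo:main} from a statement about CSPs with small domains, in which the probabilities $p(\fc)$ may be very uneven. Write $N[\fc]$ for the closed neighborhood of $\fc$ in $D_\Pi$.

\begin{theo}\label{theo:core}
For every $\delta\in(0,1]$ there is $d_1$ with the following property. Let $d\ge d_1$ be an integer and let $\Pi$ be a Borel CSP such that:
\begin{enumerate}
\item the maximum degree of $D_\Pi$ is at most $d$ and $|\dom(\fc)|\le d$ for all $\fc$,
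\item $\sum_{\fa\in N[\fc]}p(\fa)\le d^{-\delta}$ for all $\fc$,
\item $\egr(D_\Pi)\le(\ln d)^{1/20}$.
\end{enumerate}
Then $\Pi$ has a Borel solution.
\end{theo}

Here is the idea. The proof of Theorem~\ref{theo:BY} analyzes the Moser--Tardos Algorithm \cite{MT} inside a ball. For each resampling in the ball there can be about $s-1$ on its boundary, and specifying each of these costs a factor of order $d$. This is the origin of the term $d^s$. We first simplify the CSP so that a boundary resampling costs only a power of $\ln d$.

To do so, we encode the variables by Gaussians and reveal them in many small steps. Constraints that become likely are marked, and their variables are frozen. By hypercontractivity, the probability that a small step goes wrong near a given constraint is about $e^{-(\ln d)^2}$. This is small enough for Theorem~\ref{theo:BY} to carry out every step in a Borel way, despite its exponent $s$. At the end, the frozen variables can be covered by blocks with polylogarithmic overlap, so that each constraint needs only a bounded number of blocks. A block version of the Moser--Tardos Algorithm then finishes the job.

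Several ingredients come from earlier work. Freezing the variables of endangered constraints is due to Beck \cite{Beck}, and revealing a random variable through Gaussian noise is the idea of stochastic localization \cite{Eldan}. Flin, Ghaffari, Halld\'orsson, Maus, and Nolin \cite{FGHMN} recently used an auxiliary LLL instance to bound the number of independent endangered constraints in a ball, and our Definition~\ref{defn:star} plays a similar role. In their argument this number is proportional to the exponent in the LLL criterion, whereas the small steps allow us to take it much larger. The reduction in \S\ref{subsec:order} uses partial witness structures in the manner of \cite{CGH,HH}. The argument in \S\ref{subsec:blocks} follows the scheme of \cite{CGMPT,BY} with a different count, and it relies on one more result from \cite{BY}:

\begin{lemma}[\cite{BY}]\label{lemma:exp}
Let $\Pi$ be a Borel CSP such that $p(\fc)\le p$ for all $\fc$ and the maximum degree of $D_\Pi$ is at most $d$. If $p\,(d+1)^{d+1}<1$, then $\Pi$ has a Borel solution.
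\end{lemma}

The two uses of the Moser--Tardos Algorithm are in \S\ref{sec:MT}, and the Gaussian process is in \S\ref{sec:Gauss}. The results stated above are proved in \S\ref{sec:final}.

\section{The Moser--Tardos Algorithm and two of its uses}\label{sec:MT}

We begin with conventions for the rest of the paper. Given a CSP $\Pi$, we write $D=D_\Pi$ and let $B(\fc,r)$ be the ball of radius $r$ around $\fc$ in $D$. For $\mathfrak U\subseteq\C$, the sets $\dom(\mathfrak U)$ and $N[\mathfrak U]$ are the corresponding unions. A constraint with empty domain and $p(\fc)<1$ is never violated, and we discard all such constraints.

Our auxiliary objects are defined by making finite choices, quantifying over countable sets, and integrating Borel functions. They are therefore Borel by \cite[Thms.~17.25 and 18.10]{Kec}, and we do not repeat this each time. We also use that every Borel graph of finite maximum degree has a Borel maximal independent set \cite{KST}.

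\subsection{Tables and words}\label{subsec:words}

Let $\Pi$ be a Borel CSP such that $D$ has finite maximum degree. Suppose each constraint $\fc$ is given, in a Borel way, an \emph{increment} $\iota_\fc\colon V\to\N$ that is positive on $\dom(\fc)$ and zero elsewhere. A \emph{table} is a map $\tau\colon V\to\Lambda^\N$, and we write $\tau(v,n)$ for its entries. Given a Borel table, define for $n=0,1,\dots$
\[
f_n(v)=\tau\Big(v,\ \sum_{i<n}\sum_{\fc\in I_i}\iota_\fc(v)\Big),
\]
and let $I_n$ be a Borel maximal $D$-independent set of constraints violated by $f_n$. A pair $(n,\fc)$ with $\fc\in I_n$ is a \emph{resampling} of $\fc$. The usual Moser--Tardos Algorithm is the case $\iota_\fc=\mathbf 1_{\dom(\fc)}$.

\begin{lemma}\label{lemma:limit}
If every constraint has finitely many resamplings, then $\Pi$ has a Borel solution.
\end{lemma}
\begin{proof}
Each sequence $f_n(v)$ is eventually constant, so the limit $f$ is Borel. Given $\fc$, for large $n$ we have $I_n\cap N[\fc]=\varnothing$ and $f_n=f$ on $\dom(\fc)$. By the maximality of $I_n$, the labeling $f_n$ does not violate $\fc$.
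\end{proof}

A \emph{letter} is either a constraint or a nonempty finite set $K\subseteq V$. In the second case we put $\dom(K)=K$ and $\iota_K=\mathbf 1_K$. Two letters \emph{meet} if their domains do. A \emph{word} $w=(x_1,\dots,x_m)$ of letters \emph{occurs} in a table $\tau$ if every $x_i$ that is a constraint is violated by the labeling $v\mapsto\tau(v,\sum_{j<i}\iota_{x_j}(v))$. Different positions of $w$ inspect different entries of $\tau$. Hence, for a table with independent random entries,
\begin{equation}\label{eq:occur}
\PP[w\text{ occurs}]=\prod_{i\,:\,x_i\in\C}p(x_i).
\end{equation}
Swapping consecutive letters that do not meet has no effect on whether a word occurs.

\subsection{Making the domains small}\label{subsec:order}

\begin{prop}\label{prop:order}
Let $\eps\in(0,1]$ and $r=\lceil4/\eps\rceil$, and let $d$ be large in terms of $\eps$. Suppose $\Pi$ is a Borel CSP satisfying condition {\normalfont(i)} of Theorem~\ref{theo:main}. Then there is a Borel CSP $\Pi'$ such that:
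\begin{enumerate}
\item the maximum degree of $D_{\Pi'}$ and the sizes of the domains in $\Pi'$ are at most $d^{2r+2}$,
\item the probabilities of the constraints in any closed neighborhood of $D_{\Pi'}$ sum to at most $1/d$,
\item $\egr(D_{\Pi'})\le\egr(D)^{4r}$,
\item if $\Pi'$ has a Borel solution, then so does $\Pi$.
\end{enumerate}
\end{prop}
\begin{proof}
Use the increments $\iota_\fc=\mathbf 1_{\dom(\fc)}$. Call a word $(\fc_1,\dots,\fc_m)$ of constraints \emph{linked} if $r\le m<2r$ and there is a constraint $\fc_0$ such that $\{\fc_0,\fc_1,\dots,\fc_m\}$ is connected in $D$. In this case some tree on $\{0,\dots,m\}$ joins only indices that carry equal or adjacent constraints. By Cayley's formula, the number of linked words of length $m$ containing a given constraint is at most
\begin{equation}\label{eq:count}
m\,(m+1)^{m-1}(d+1)^m\le(2r(d+1))^m.
\end{equation}

Give each $v\in\dom(\C)$ an \emph{owner}, namely a constraint whose domain contains $v$, and enumerate the variables belonging to each owner. The set of variables of $\Pi'$ is $\C$, and its label space is $(\Lambda^\N)^\N$ with the product measure. A labeling in $\Pi'$ encodes a table $\tau$: if $v$ is the $j$-th variable owned by $\fa$, then $\tau(v)$ is the $j$-th coordinate of the label of $\fa$. (Outside $\dom(\C)$, let $\tau$ be constant.) The constraints of $\Pi'$ are the linked words. The word $w=(\fc_1,\dots,\fc_m)$ has domain $N[\fc_1]\cup\dots\cup N[\fc_m]$ and is violated when it occurs in $\tau$.

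Words adjacent in $D_{\Pi'}$ contain letters at distance at most $2$ in $D$, and at most $2r(d+1)^2$ constraints lie within distance $2$ of a letter of $w$. By \eqref{eq:count}, the degree of $w$ is $O_r(d^{2r+1})$, and (i) follows. By \eqref{eq:occur} and \eqref{eq:count}, the sum in (ii) is at most
\[
2r(d+1)^2\sum_{m=r}^{2r-1}\big(2r(d+1)d^{-1-\eps}\big)^m=O_r(d^{2-\eps r})=O_r(d^{-2}).
\]
The first letters of adjacent words are at distance at most $2(2r-1)+2=4r$, and boundedly many linked words share a first letter. This gives (iii).

For (iv), run the algorithm on a Borel table in which no linked word occurs. Call a resampling $(n',\fc')$ a \emph{parent} of a resampling $(n,\fc)$ if $n'<n$ and $\fc'\in N[\fc]$. The \emph{history} of a resampling is the finite set consisting of it and all its ancestors. Any finite union of histories, listed in chronological order, gives a word that occurs.

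Suppose some history has more than $r$ elements, and take such a resampling $(n,\fc)$ with $n$ minimal. The histories of its parents have at most $r$ elements each and at least $r$ elements altogether. Adding them one at a time, we reach a union of size at least $r$ and less than $2r$. The constraints in this union together with $\fc$ form a connected set. Thus a linked word occurs, a contradiction. So all histories have at most $r$ elements, and no constraint has more than $r$ resamplings. Now apply Lemma~\ref{lemma:limit}.
\end{proof}

\subsection{CSPs built from blocks}\label{subsec:blocks}

The point of the next result is that its numerical condition does not involve the maximum degree of $D$.

\begin{prop}\label{prop:blocks}
Let $\Pi$ be a Borel CSP such that $D$ has finite maximum degree and $\egr(D)<s$, where $s>1$. Let $\mathcal K$ be a Borel family of nonempty finite subsets of $V$, called \emph{blocks}. Suppose that, for some integers $h,\Delta\ge1$ and some $L>0$:
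\begin{enumerate}
\item every block has at most $\Delta$ elements, and every variable lies in at most $\Delta$ blocks,
\item the domain of every constraint is a union of at most $h$ blocks,
\item $\sum_{\fc\,:\,v\in\dom(\fc)}p(\fc)\le L$ for all $v\in V$,
\item $L\,(2eh\Delta^2)^{hs}<1$.
\end{enumerate}
Then $\Pi$ has a Borel solution.
\end{prop}
\begin{proof}
For each $\fc$, choose at most $h$ blocks whose union is $\dom(\fc)$, and let $\iota_\fc$ be the sum of their indicator functions. In this proof the letters are the constraints and the blocks. Put $\kappa=2eh\Delta^2$ and $\rho=L\kappa^{hs}<1$. Fix $R\ge1$ with $\gamma_D(R)<s^R$, let $W_\fc=\dom(B(\fc,R))$, and let $n_0\ge1$ be an integer to be chosen later. Call a word \emph{$\fc$-bad} if the domains of its letters lie in $W_\fc$, it has $m\ge n_0$ constraint letters, and it has at most $h(s-1)m$ block letters.

\begin{claim}\label{claim:good}
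If no $\fc$-bad word occurs in the Borel table $\tau$ for any $\fc$, then every constraint has fewer than $n_0$ resamplings.
\end{claim}
\begin{proof}
Otherwise, fix $n$ such that some constraint has at least $n_0$ resamplings before time $n$, and let $\fc$ have the largest number of them. (This number is at most $n$.) Let $m_j$ count the resamplings before time $n$ of the constraints in $B(\fc,j)$. Then $m_R\le\gamma_D(R)m_0<s^Rm_0$, so $m_{j+1}\le sm_j$ for some $j<R$.

List the resamplings counted by $m_{j+1}$ in chronological order, and replace each constraint outside $B(\fc,j)$ by its chosen blocks. The replacement preserves the increments, and every neighbor of a constraint in $B(\fc,j)$ lies in $B(\fc,j+1)$. Hence the resulting word occurs in $\tau$. It has $m_j\ge n_0$ constraint letters and at most $h(m_{j+1}-m_j)\le h(s-1)m_j$ block letters, so it is $\fc$-bad.
\end{proof}

\begin{claim}\label{claim:prob}
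The probability that some $\fc$-bad word occurs in a random table is at most $e^{\gamma_D(R)}\rho^{n_0}$.
\end{claim}
\begin{proof}
Give the letters the weights $z(\fa)=p(\fa)/(\kappa L)$ for $\fa\in\C$ and $z(K)=1/\kappa$ for $K\in\mathcal K$, and extend $z$ multiplicatively to words and sets of letters. By \eqref{eq:occur}, a $\fc$-bad word $w$ with $m$ constraint letters satisfies
\begin{equation}\label{eq:bad}
\PP[w\text{ occurs}]\le(\kappa L)^m\kappa^{h(s-1)m}z(w)\le\rho^{n_0}z(w).
\end{equation}
Let $a=1/(h\Delta)$. The domain of a letter has at most $1/a$ elements, so for all $v\in V$,
\begin{equation}\label{eq:KP}
\sum_{x\,:\,v\in\dom(x)}z(x)\,e^{a|\dom(x)|}\le\frac{e(1+\Delta)}{\kappa}\le a.
\end{equation}

We count words by layers, as in \cite{KS}. Define the height of a position in a word to be one more than the largest height of an earlier position whose letter meets it, or $1$ if there is none. Sorting by height only swaps letters that do not meet. It produces a sequence of \emph{layers} $J_1,J_2,\dots$, each a set of letters with pairwise disjoint domains, in which every letter of $J_{i+1}$ meets a letter of $J_i$. Whether the word occurs depends only on this sequence.

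For a finite set $S\subseteq V$, let $G_k(S)$ be the total weight of all such sequences of $k$ possibly empty layers in which every letter of $J_1$ meets $S$. We show by induction that $G_k(S)\le e^{a|S|}$. We have $G_0(S)=1$, and by \eqref{eq:KP},
\[
G_{k+1}(S)=\sum_{J_1}z(J_1)\,G_k(\dom(J_1))\le\prod_{x\,:\,\dom(x)\cap S\ne\varnothing}\big(1+z(x)e^{a|\dom(x)|}\big)\le e^{a|S|}.
\]
Since $a|W_\fc|\le\gamma_D(R)$, the claim follows from \eqref{eq:bad} by a union bound over sequences of layers.
\end{proof}

Consider the Borel CSP with variables $V$, labels $\Lambda^\N$, and constraints $\C$, in which $\fc$ has domain $W_\fc$ and is violated when a $\fc$-bad word occurs. Its dependency graph has maximum degree at most $\gamma_D(2R+1)$, regardless of $n_0$. For large $n_0$, it has a Borel solution by Claim~\ref{claim:prob} and Lemma~\ref{lemma:exp}. Claim~\ref{claim:good} and Lemma~\ref{lemma:limit} complete the proof.
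\end{proof}

\section{Revealing the variables gradually}\label{sec:Gauss}

Throughout this section, $\delta\in(0,1]$ is fixed, $d$ is sufficiently large in terms of $\delta$, and $\Pi$ satisfies the hypotheses of Theorem~\ref{theo:core}. We set
\[
\ell=\lceil\ln d\rceil,\qquad\theta=d^{-\delta/2},\qquad h=\lceil20/\delta\rceil,\qquad t=\ell^9,\qquad T=\ell^6,\qquad\eta=\ell^{-4}.
\]
The symbols $g_x$ denote independent standard Gaussian random variables, and $\Phi$ is their distribution function.

\begin{defn}[Stars and constellations]\label{defn:star}
A \emph{star centered at $\fb$} is a $D$-independent subset of $N[\fb]$ of size $h$. A \emph{constellation at $\fc$} is a $D$-independent set that is a disjoint union of $t$ stars, each centered at some point of $B(\fc,6)$.
\end{defn}

The goal of this section is the following statement.

\begin{prop}\label{prop:freeze}
There are a Borel set $\M\subseteq\C$ and a Borel map $\phi\colon V\times\R\to\Lambda$, with $\phi(v,\cdot)$ constant for all $v\notin\dom(\M)$, that have the following properties. Let $p'(\fc)$ be the probability that the labeling $v\mapsto\phi(v,g_v)$ violates $\fc$. Then, for all $\fc\in\C$:
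\begin{enumerate}
\item $\sum_{\fa\in N[\fc]}p'(\fa)\le2\ell^{17}\theta$,
\item $|\M\cap N[\fc]|\le\ell^{24}$,
\item $\M$ contains no constellation at $\fc$.
\end{enumerate}
\end{prop}

\subsection{Preliminaries}

We use three classical inequalities.

\emph{McDiarmid's inequality} \cite{McD}. Suppose a function of $n$ independent random variables changes by at most $b$ when one of them is changed. Then it exceeds its mean by more than $x>0$ with probability at most $\exp(-2x^2/(nb^2))$.

\emph{Gaussian hypercontractivity} \cite{Nel}. Let $F\colon\R^n\to\R$ be a bounded Borel function, and put $\widetilde F(x)=\E F(\sqrt\eta\,x+\sqrt{1-\eta}\,g)$, where $g$ is a standard Gaussian vector. If $\alpha>1$ and $\beta=1+\eta(\alpha-1)$, then $\|\widetilde F\|_\alpha\le\|F\|_\beta$ with respect to the standard Gaussian measure.

\emph{Finner's inequality} \cite{Fin}. Take finitely many independent random variables $X_v$ and finitely many bounded functions $F_j\ge0$, where $F_j$ depends only on $(X_v)_{v\in S_j}$. If $w_j>0$ and $\sum_{j\,:\,v\in S_j}w_j\le1$ for all $v$, then $\E\prod_jF_j^{w_j}\le\prod_j(\E F_j)^{w_j}$.

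The next lemma is how Theorem~\ref{theo:BY} enters the proof.

\begin{lemma}\label{lemma:rare}
Let $(E_\fc)_{\fc\in\C}$ be a Borel family of events in the variables $(g_x)_{x\in V\sqcup\C}$. Suppose $E_\fc$ depends only on the $g_x$ with $x\in B(\fc,7)\cup\dom(B(\fc,7))$, and $\PP[E_\fc]\le(d+2)e^{-\ell^2}$. Then some Borel map $V\sqcup\C\to\R$ avoids all the events $E_\fc$.
\end{lemma}
\begin{proof}
These events form a Borel CSP in which adjacent constraints are at distance at most $15$ in $D$. Its dependency graph has maximum degree less than $(d+1)^{15}$ and exponential growth rate at most $\egr(D)^{15}\le\ell^{3/4}$. Since $(e(d+1)^{15})^{\ell^{4/5}}=\exp(O(\ell^{9/5}))$, Theorem~\ref{theo:BY} applies with $s=\ell^{4/5}$.
\end{proof}

We also need to encode the labels by real numbers, in a way that tolerates small errors. Given $\psi\colon V\times\R\to\Lambda$, say that $z\in\R^{\dom(\fc)}$ \emph{decodes to} the labeling $v\mapsto\psi(v,z_v)$.

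\begin{lemma}\label{lemma:encode}
There are a Borel map $\psi\colon V\times\R\to\Lambda$ and a Borel family of sets $\mathcal A(\fc)\subseteq\R^{\dom(\fc)}$ such that:
\begin{enumerate}
\item the standard Gaussian measure of $\mathcal A(\fc)$ is at most $p(\fc)+3d^{-3}$,
\item if $z$ decodes to an element of $\Bad(\fc)$ and $\|z-z'\|_\infty\le d^{-13}$, then $z'\in\mathcal A(\fc)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=d^9$, and give each variable a list of $m$ independent random labels. Let $X_\fc$ be the proportion of the ways to pick one list position for each $v\in\dom(\fc)$ that produce an element of $\Bad(\fc)$. Then $\E X_\fc=p(\fc)$. Moreover, $X_\fc$ depends on at most $dm$ labels, each of which affects it by at most $1/m$. By McDiarmid's inequality, $\PP[X_\fc>p(\fc)+d^{-3}]\le e^{-2d^2}$. Lemma~\ref{lemma:exp}, with label space $\Lambda^m$, gives a Borel choice of lists such that $X_\fc\le p(\fc)+d^{-3}$ for all $\fc$.

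Let $\psi(v,x)$ be entry number $\lceil m\Phi(x)\rceil$ of the list of $v$. Let $J$ be the set of all $x\in\R$ such that $m\Phi(x)$ is within $d^{-4}$ of an integer; its Gaussian measure is $2d^{-4}$. Let $\mathcal A(\fc)$ consist of the points that decode to an element of $\Bad(\fc)$ or have a coordinate in $J$. Then (i) holds because $|\dom(\fc)|\le d$. Since $\Phi$ is $1$-Lipschitz, if $x'\notin J$ and $|x-x'|\le d^{-13}$, then $\psi(v,x)=\psi(v,x')$. This gives (ii).
\end{proof}

\subsection{The process}

A \emph{state} consists of a Borel set $\M\subseteq\C$ of \emph{marked} constraints, Borel maps $\mu\colon V\to\R$ and $\sigma\colon V\to(0,1]$, and an integer $k\ge0$, the number of marking steps still to come. The variables in $\dom(\M)$ are \emph{frozen} and the others are \emph{active}. With a state we associate the quantities
\begin{align*}
q(\fc)&=d^{-3}+\PP\big[(\mu_v+\sigma_vg_v)_{v\in\dom(\fc)}\in\mathcal A(\fc)\big],&
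Q(\fc)&=\sum_{\fa\in N[\fc]}q(\fa),\\
Y(\fc)&=\mathbf 1[\fc\in\M]+k\,q(\fc)/\theta,&
Z(\fc)&=\sum_{\mathfrak S}\prod_{\fa\in\mathfrak S}Y(\fa),
\end{align*}
where $\mathfrak S$ ranges over the constellations at $\fc$. There are two kinds of steps, each driven by fresh Gaussians.

In a \emph{marking step} (allowed when $k\ge1$), a constraint $\fa$ is \emph{selected} if $\Phi(g_\fa)\le q(\fa)/\theta$. The selected constraints are added to $\M$, and $k$ decreases by $1$. This does not change $q$.

In a \emph{moving step}, for every active $v$ we replace $\mu_v$ by $\mu_v+\sqrt\eta\,\sigma_vg_v$ and $\sigma_v$ by $\sqrt{1-\eta}\,\sigma_v$.

In this subsection, primes denote values after a step, and all probabilities refer to a single step taken from a fixed state.

\begin{lemma}\label{lemma:Z}
In a step of either kind, $\PP[Z'(\fc)>e^{\ell^2}Z(\fc)]\le e^{-\ell^2}$.
\end{lemma}
\begin{proof}
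In a marking step, $\fa$ is selected with probability at most $q(\fa)/\theta$, so $\E Y'(\fa)\le Y(\fa)$. Moreover, the $Y'(\fa)$ are mutually independent. In a moving step, $\E q'(\fa)=q(\fa)$, so $\E Y'(\fa)=Y(\fa)$. Here the $Y'(\fa)$ for $\fa$ in a constellation are mutually independent, because these constraints have disjoint domains. In both cases $\E Z'(\fc)\le Z(\fc)$, and Markov's inequality applies.
\end{proof}

\begin{lemma}[Marking]\label{lemma:mark}
Suppose $k\ge1$ and $Q(\fc)\le\ell^{17}\theta$ for all $\fc$. Then the marking step has a Borel outcome such that, for all $\fc$:
\begin{enumerate}
\item every $v\in\dom(\fc)$ that remains active satisfies $\sum_{\fa\,:\,v\in\dom(\fa)}q(\fa)\le\ell^2\theta$,
\item at most $\ell^{18}$ members of $N[\fc]$ are selected,
\item $Z'(\fc)\le e^{\ell^2}Z(\fc)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the sum in (i) exceeds $\ell^2\theta$, then the probability that no constraint containing $v$ is selected is at most $e^{-\ell^2}$. Hence (i) fails at $\fc$ with probability at most $de^{-\ell^2}$. The number $X$ of selected members of $N[\fc]$ is a sum of independent indicators with $\E X\le\ell^{17}$. Therefore $\E e^X\le e^{2\ell^{17}}$, and (ii) fails with probability at most $e^{2\ell^{17}-\ell^{18}}\le e^{-\ell^2}$. Lemma~\ref{lemma:Z} handles (iii). These failure events depend only on the $g_\fa$ with $\fa\in B(\fc,7)$, so Lemma~\ref{lemma:rare} applies.
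\end{proof}

\begin{lemma}[Moving]\label{lemma:move}
Suppose every active variable $v$ satisfies $\sum_{\fa\,:\,v\in\dom(\fa)}q(\fa)\le\ell^2\theta$. Then the moving step has a Borel outcome such that, for all $\fc$,
\[
Q'(\fc)\le(1+3/T)\,Q(\fc)+\ell^{10}\theta\qquad\text{and}\qquad Z'(\fc)\le e^{\ell^2}Z(\fc).
\]
\end{lemma}
\begin{proof}
We first show that $q(\fc)$ is very unlikely to jump. For a vector $y$ indexed by the active variables in $\dom(\fc)$, let $F(y)$ be $d^{-3}$ plus the probability that $z\in\mathcal A(\fc)$, where $z_v=\mu_v+\sigma_vy_v$ for active $v$ and $z_v=\mu_v+\sigma_vg_v$ for frozen $v$. Then $0\le F\le2$, the Gaussian mean of $F$ is $q(\fc)\ge d^{-3}$, and $q'(\fc)$ equals $\widetilde F$ evaluated at the Gaussians that drive the step. Apply hypercontractivity with $\alpha=\ell^2$, so that $\beta-1\le\ell^{-2}$:
\[
\|q'(\fc)\|_\alpha\le\|F\|_\beta\le\big(2^{\beta-1}q(\fc)\big)^{1/\beta}=q(\fc)\Big(\frac2{q(\fc)}\Big)^{1-1/\beta}\le q(\fc)\,(2d^3)^{\ell^{-2}}\le\frac3e\,q(\fc).
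\]
Markov's inequality for the $\alpha$-th moment gives
\begin{equation}\label{eq:jump}
\PP[q'(\fc)>3q(\fc)]\le e^{-\ell^2}.
\end{equation}

Next we control the sums. Put $R_\fa=\min\{q'(\fa)/q(\fa),3\}$, $\lambda=1/T$, and $W=\ell^2\theta$. Since $0\le\lambda R_\fa\le1$, we have
\[
e^{\lambda R_\fa}\le1+\lambda R_\fa+\lambda^2R_\fa^2\le1+(\lambda+3\lambda^2)R_\fa.
\]
As $\E R_\fa\le1$, it follows that $\E e^{\lambda R_\fa}\le e^{\lambda+3\lambda^2}$. The random variable $R_\fa$ depends only on the $g_v$ for active $v\in\dom(\fa)$. By the hypothesis, Finner's inequality applies with $w_\fa=q(\fa)/W$, and so
\[
\E\exp\Big(\frac\lambda W\sum_{\fa\in N[\fc]}q(\fa)R_\fa\Big)\le\exp\Big(\frac{(\lambda+3\lambda^2)Q(\fc)}W\Big).
\]
Since $W\ell^2/\lambda=\ell^{10}\theta$, Markov's inequality yields
\begin{equation}\label{eq:sum}
\PP\Big[\sum_{\fa\in N[\fc]}q(\fa)R_\fa>(1+3/T)\,Q(\fc)+\ell^{10}\theta\Big]\le e^{-\ell^2}.
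\end{equation}

By Lemma~\ref{lemma:rare}, some Borel outcome avoids the events in \eqref{eq:jump}, \eqref{eq:sum}, and Lemma~\ref{lemma:Z} for all $\fc$. For this outcome $q(\fa)R_\fa=q'(\fa)$ for every $\fa$, so the sum in \eqref{eq:sum} is $Q'(\fc)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:freeze}}

Start from the state $\M=\varnothing$, $\mu=0$, $\sigma=1$, $k=T$. By Lemma~\ref{lemma:encode}(i), in this state
\[
Q(\fc)\le d^{-\delta}+4(d+1)d^{-3}\le2d^{-\delta}\le\theta.
\]
We bound $Z(\fc)$ by summing over the center and the members of each of the $t$ stars. As $h\delta/2\ge10$, this gives
\[
Z(\fc)\le\Big((d+1)^6\big(2Td^{-\delta/2}\big)^h\Big)^t\le e^{-t}.
\]

Perform $T$ rounds, each consisting of a marking step given by Lemma~\ref{lemma:mark} followed by a moving step given by Lemma~\ref{lemma:move}. The hypothesis of Lemma~\ref{lemma:move} is supplied by Lemma~\ref{lemma:mark}(i). The hypothesis of Lemma~\ref{lemma:mark} holds because, by induction, after $i\le T$ rounds
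\begin{equation}\label{eq:Q}
Q(\fc)\le(1+3/T)^i(\theta+i\ell^{10}\theta)\le e^3(1+\ell^{16})\theta\le\ell^{17}\theta.
\end{equation}
From now on, $\M$, $\mu$, $\sigma$, $q$, and $Z$ refer to the final state.

Each round marks at most $\ell^{18}$ members of $N[\fc]$, which proves (ii). We also have $Z(\fc)\le e^{2T\ell^2-t}=e^{2\ell^8-\ell^9}<1$. A constellation at $\fc$ contained in $\M$ would contribute $1$ to $Z(\fc)$, so (iii) holds.

Finally, define $\phi(v,x)=\psi(v,\mu_v+\sigma_vx)$ for frozen $v$ and $\phi(v,x)=\psi(v,\mu_v)$ for active $v$. An active variable has moved in every round, so $\sigma_v^2=(1-\eta)^T\le e^{-\ell^2}$. By Chebyshev's inequality, with probability at least $1-d^{27}e^{-\ell^2}\ge1/2$, all active $v\in\dom(\fc)$ satisfy $|\sigma_vg_v|\le d^{-13}$. This event is independent of the event that $v\mapsto\phi(v,g_v)$ violates $\fc$, which involves only frozen variables. When both events happen, $(\mu_v+\sigma_vg_v)_{v\in\dom(\fc)}\in\mathcal A(\fc)$ by Lemma~\ref{lemma:encode}(ii). Hence $p'(\fc)\le2q(\fc)$, and (i) follows from \eqref{eq:Q}.\qed

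\section{Solving Borel CSPs}\label{sec:final}

\subsection{Proof of Theorem~\ref{theo:core}}

We keep the parameters of \S\ref{sec:Gauss} and take $\M$, $\phi$, and $p'$ from Proposition~\ref{prop:freeze}. The plan is to apply Proposition~\ref{prop:blocks} to a CSP whose set of variables is $\M$.

Say that two stars \emph{conflict} if a member of one is equal or adjacent to a member of the other. Choose a Borel maximal family of pairwise non-conflicting stars contained in $\M$. Call the members of these stars \emph{hubs}, and let $\mathfrak H$ be the set of all hubs. A star that meets $B(\fc,5)$ is centered at a point of $B(\fc,6)$, so $t$ chosen stars meeting $B(\fc,5)$ would form a constellation at $\fc$. Therefore
\begin{equation}\label{eq:hubs}
|\mathfrak H\cap B(\fc,5)|\le ht\qquad\text{for all }\fc.
\end{equation}
The blocks are the following subsets of $\M$:
\[
K_\fa=\M\cap N[\fa]\quad(\fa\in\M),\qquad\qquad K^+_\fb=\M\cap N[\mathfrak H\cap B(\fb,4)]\quad(\fb\in\mathfrak H).
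\]
Note that $K^+_\fb\subseteq B(\fb,5)$. By \eqref{eq:hubs} and Proposition~\ref{prop:freeze}(ii), each block has at most $ht\ell^{24}$ elements, and each element of $\M$ lies in at most $\ell^{24}+ht$ blocks. Both numbers are at most $\Delta=\ell^{34}$.

\begin{claim}\label{claim:cover}
For every $\fc$, the set $\M\cap N[\fc]$ can be covered by at most $h$ blocks, each of which meets $\M\cap N[\fc]$ and is contained in $B(\fc,7)$.
\end{claim}
\begin{proof}
Suppose first that some element of $\M\cap N[\fc]$ lies in $N[\fb]$ for a hub $\fb$. Then $\fb\in B(\fc,2)$, and every hub in $B(\fc,2)$ lies in $B(\fb,4)$. So the single block $K^+_\fb\subseteq B(\fc,7)$ covers $\M\cap N[\fc]\cap N[\mathfrak H]$. If there is no such element, this set is empty and needs no block.

Now let $I$ be a maximal independent subset of $(\M\cap N[\fc])\setminus N[\mathfrak H]$. Then $|I|<h$, since otherwise $I$ would contain a star that conflicts with no chosen star. The blocks $K_\fa$ with $\fa\in I$ cover what remains.
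\end{proof}

Give each $v\in\dom(\M)$ an owner $\fa\in\M$ with $v\in\dom(\fa)$, and enumerate the variables belonging to each owner. Let $\Pi'$ be the Borel CSP with variables $\M$, constraints $\C$, and labels $\R^d$ carrying the standard Gaussian measure, defined as follows. A labeling of $\M$ determines a map $f\colon V\to\Lambda$ by $f(v)=\phi(v,x_v)$. Here $x_v$ is the $j$-th coordinate of the label of $\fa$ if $v$ is the $j$-th variable owned by $\fa$, and $x_v=0$ if $v\notin\dom(\M)$. The labeling violates $\fc$ in $\Pi'$ if $f$ violates $\fc$ in $\Pi$. This happens with probability $p'(\fc)<1$ and depends only on the labels of $\M\cap N[\fc]$. As the domain of $\fc$ in $\Pi'$, we take the union of the blocks from Claim~\ref{claim:cover}.

Conditions (i) and (ii) of Proposition~\ref{prop:blocks} now hold for $\Pi'$. To check (iii), fix $\fa\in\M$. If $\fa$ lies in the new domain of $\fc$, then $\fc\in N[\fa']$ for some $\fa'$ that shares a block with $\fa$. There are at most $\Delta^2$ choices of $\fa'$. By Proposition~\ref{prop:freeze}(i), we may take
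\[
L=2\Delta^2\ell^{17}\theta=2\ell^{85}d^{-\delta/2}.
\]
Constraints adjacent in $D_{\Pi'}$ are at distance at most $14$ in $D$. Hence $D_{\Pi'}$ has finite maximum degree and $\egr(D_{\Pi'})\le\ell^{14/20}<s$, where $s=\ell^{3/4}$. Finally,
\[
(2eh\Delta^2)^{hs}=\exp\big(O_\delta(\ell^{3/4}\ln\ell)\big)=d^{o(1)},
\]
so condition (iv) holds for large $d$. Thus $\Pi'$ has a Borel solution, and the associated map $f$ is a Borel solution to $\Pi$.\qed

\subsection{Proof of Theorem~\ref{theo:main}}

Let $r=\lceil4/\eps\rceil\le5/\eps$, and let $\Pi'$ be given by Proposition~\ref{prop:order}. Put $d'=d^{2r+2}$ and $\delta=1/(2r+2)$, so that $1/d=(d')^{-\delta}$. Then
\[
\egr(D_{\Pi'})\le(\ln d)^{4r\eps/400}\le(\ln d')^{1/20}.
\]
For large $d$, Theorem~\ref{theo:core} with parameters $d'$ and $\delta$ gives a Borel solution to $\Pi'$, and hence one to $\Pi$.\qed

\subsection{Proofs of Proposition~\ref{prop:lower} and Corollary~\ref{corl:threshold}}

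\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $k=s+1$ and $m=\lfloor(d+1)/(k+1)\rfloor$. Since $k\le d$, we have $m\ge(d+1)/(2(k+1))$. By \cite[Thm.~3.5]{Tho}, there is a $k$-regular Borel graph $G$ in which every Borel orientation has a sink. Fix a Borel reference orientation of $G$.

The variables are the vertices and edges of $G$, and the labels are drawn uniformly from $\{+,-\}\times\{1,\dots,m\}$. The signs on the edges define an orientation, by recording whether each edge agrees with the reference one. For each vertex $x$ and each $1\le j\le m$ there is a constraint $(x,j)$, whose domain consists of $x$ and the edges at $x$. It is violated if $x$ is a sink and the number at $x$ is $j$. A Borel solution would give a Borel orientation without sinks, so there is none.

Each constraint has probability $2^{-k}/m\le(s+2)2^{-s}/(d+1)$ and has $(k+1)m-1\le d$ neighbors. Also $\gamma_D(R)\le m\gamma_G(R)$, so $\egr(D)\le k-1=s$.
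\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:threshold}]
The upper bound is Proposition~\ref{prop:lower}. For the lower bound, let $\hat d$ be the largest of $d$, $\lceil d_0\rceil$, and $\lceil\exp(s^{400/\eps})\rceil$. Theorem~\ref{theo:main}, applied with $\hat d$ in place of $d$, gives $p^*(d,s)\ge\hat d^{\,-1-\eps}$. Since $s\ge2$, we can choose $C$ depending only on $\eps$ so that $\hat d^{\,2}\le2^{s^C}$ whenever $\hat d\ne d$. In either case, $\hat d^{\,1+\eps}\le2^{s^C}d^{1+\eps}$.
\end{proof}

\end{document}
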